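\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{koro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{beis}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\setlist[enumerate]{leftmargin=*,label=\roman*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\Uq}{\mathrm{U}_q(\mathfrak{sl}_2)}
\newcommand{\Vq}{\mathrm{U}'_q(\mathfrak{gl}_1)}
\newcommand{\dV}{\mathscr{V}}
\newcommand{\dM}{\mathscr{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rcup}{{\cup}}
\newcommand{\rcap}{{\cap}}
\newcommand{\bcup}{{\sqcup}}
\newcommand{\bcap}{{\sqcap}}

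\begin{document}
\title[Leading words for the smallest quantum coideal]{Leading words and the presentation theorem for the smallest quantum coideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Stroppel--Wojciechowski presentation of the module category attached to the smallest coideal subalgebra of quantum $\mathfrak{sl}_2$, including the representations of type $-1$. Fullness and faithfulness are both read off from leading terms in the standard basis. No Schur--Weyl duality, basis theorem or dimension count is used. As an application we evaluate the $\Theta$-networks of type $D$ in closed form.
\end{abstract}
\maketitle

\section{Introduction}

A presentation of a category of representations makes two assertions: certain maps generate all intertwiners, and certain relations imply all others. For tensor powers of the standard representation $V$ of $\Uq$ the result is the Temperley--Lieb category. Stroppel and Wojciechowski \cite{SW} found the corresponding presentation for the coideal subalgebra $\Vq\subset\Uq$ generated by $B=F+q^{-1}EK^{-1}$. Their diagrams have red strands for $V$, blue strands for the one-dimensional representation of type $-1$, and a wall on the left. Their main theorem \cite[Theorem~4.11]{SW} identifies this calculus with a module category of representations of $\Vq$.

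The proof in \cite{SW} obtains fullness from the Schur--Weyl duality with the Hecke algebra of type $B$ \cite{BW,ES}. For faithfulness it decomposes $V^{\otimes n}$ into eigenspaces and compares dimensions with Green's basis of the Temperley--Lieb algebra of type $B$ \cite{Gr}. It also takes the type $A$ theorem as known. Wang's recent web calculus in higher rank \cite{Wa} has Schur--Weyl and skew Howe duality as its starting point as well. An analogous equivalence for a Verma module tensored with powers of $V$ is proved in \cite{ILZ}.

We show that none of these inputs is needed. In the standard basis $x,y$ of $V$, the cup and the dotted cup are the vectors
\[
xy-q\,yx\qquad\text{and}\qquad yy-q\,xx .
\]
We order words so that $xy$ and $yy$ are the leading terms. A diagram built from cups is determined by its leading word, which gives faithfulness. If $B$ kills a vector, then $F$ kills its component of lowest weight. This forces the leading word of the vector to be that of a diagram, which gives fullness. The type $A$ theorem is proved along the way.

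The method has a history. Triangularity of cup diagrams in type $A$ is part of the calculus of Frenkel and Khovanov \cite{FK}; see also \cite{BD} for a treatment by insertion of words, and \cite{KK,BDG} for leading terms of webs. Decorated cup diagrams are labelled by sign sequences in \cite{LS}. Closest to our setting is Shigechi's graphical description of dual canonical bases for a coideal subalgebra of $\Uq$ \cite{Sh}. Comparing $B$ with $F$ by a filtration is a standard device for quantum symmetric pairs \cite{Le}. We use no result of these papers. Our point is that leading words alone prove both halves of the theorem from the defining relations.

\subsection*{Overview and results}
Section~\ref{sec:words} contains all the representation theory we need, in one lemma. In Section~\ref{sec:pres} we recall the presentation and state the main result, Theorem~\ref{thm:main}. As in \cite{SW} we then move blue strands to the left, but a check of three overlaps replaces the analysis of closed components. Section~\ref{sec:cups} treats red diagrams and completes the proof. Section~\ref{sec:theta}, which is not needed for the main result, gives a product formula for the $\Theta$-networks of \cite[Theorem~6.5]{SW} and recovers their recursion, with one index corrected. Numbers in references to \cite{SW} follow the arXiv version.

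\section{Leading words of invariants for the coideal}\label{sec:words}

Let $\Bbbk=\mathbb{C}(q)$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$.

\begin{defi}
The Hopf algebra $\Uq$ has generators $E,F,K^{\pm1}$, with
\begin{gather*}
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}},\\
\Delta(E)=E\otimes1+K\otimes E,\quad \Delta(F)=F\otimes K^{-1}+1\otimes F,\quad \Delta(K)=K\otimes K.
\end{gather*}
The element $B=F+q^{-1}EK^{-1}$ satisfies $\Delta(B)=B\otimes K^{-1}+1\otimes B$, so it generates a right coideal subalgebra $\Vq$. The representation $V$ has basis $x,y$, with
\[
Kx=qx,\quad Ky=q^{-1}y,\quad Fx=y,\quad Ey=x,\quad Ex=Fy=0.
\]
On the one-dimensional representations $\Bbbk_{\pm1}$ we have $E=F=0$ and $K=\pm1$.
\end{defi}

Thus $B$ acts on $\Bbbk_{\pm1}$ by zero, and on $V$ by the involution $\kappa$ which swaps $x$ and $y$. We write the standard basis vectors of $V^{\otimes n}$ as words in $x$ and $y$.

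\begin{defi}
For words of equal length put $w>w'$ if $w$ has more letters $y$ than $w'$, or if they have equally many and $w$ has an $x$ at the first position where they differ. The \emph{leading word} of a non-zero vector is the largest word occurring in it. A word is \emph{ballot} if each of its suffixes, including the word itself, has at least as many letters $y$ as $x$. It is \emph{balanced} if it has equally many letters $x$ and $y$.
\end{defi}

\begin{lemm}[Leading words of invariants]\label{lem:inv}
Let $0\neq z\in V^{\otimes n}$ with $Bz=0$. Then $n$ is even and the leading word of $z$ is ballot.
\end{lemm}

\begin{proof}
The matrix of $B$ on $V^{\otimes n}$ has entries in $\mathbb{Z}[q^{\pm1}]$. At $q=1$ it is a sum of $n$ commuting involutions, one copy of $\kappa$ for each factor. For odd $n$ this sum has odd eigenvalues, so $\det B\neq0$. Hence $n$ is even.

Let $z_0$ be the component of $z$ with the largest number of letters $y$. It has the same leading word as $z$. Since $F$ raises the number of letters $y$ by one and $EK^{-1}$ lowers it, $Fz_0=0$. We show, by induction over all $n\geq0$, that every non-zero weight vector $z_0\in V^{\otimes n}$ with $Fz_0=0$ has a ballot leading word. This is clear for $n=0$.

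Let $Kz_0=q^mz_0$, and choose $p\geq1$ minimal with $E^pz_0=0$. The commutator relation gives
\[
0=FE^pz_0=-[p][m+p-1]E^{p-1}z_0,
\]
so $m=1-p\leq0$. Thus the leading word has at least as many letters $y$ as $x$. For its proper suffixes, write $z_0=x\otimes z_1+y\otimes z_2$. Then
\[
0=Fz_0=x\otimes Fz_1+y\otimes(K^{-1}z_1+Fz_2).
\]
If $z_1\neq0$, the leading word is $x$ followed by that of $z_1$, and $Fz_1=0$. If $z_1=0$, it is $y$ followed by that of $z_2$, and $Fz_2=0$. In both cases induction applies.
\end{proof}

\section{The presentation and its blue strands}\label{sec:pres}

\subsection{Generators and relations}
Let $\cV$ be the monoidal category whose objects are the formal tensor products of copies of $V$ and $\Bbbk_{-1}$, with all $\Uq$-linear maps. Let $\cM$ have the same objects and all $\Vq$-linear maps. It is a right module category over $\cV$. We suppress associativity and unit constraints, and denote an identity morphism by its object.

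The next two definitions are those of \cite[\S4]{SW}, with the pictures written as formulas.

\begin{defi}
The $\Bbbk$-linear monoidal category $\dV$ is generated by a red object $\rr$, a blue object $\bb$, and the morphisms
\begin{gather*}
\rcap\colon\rr\rr\to\one,\qquad \rcup\colon\one\to\rr\rr,\qquad
\bcap\colon\bb\bb\to\one,\qquad \bcup\colon\one\to\bb\bb,\\
\chi\colon\rr\bb\to\bb\rr,\qquad \chi'\colon\bb\rr\to\rr\bb,
\end{gather*}
subject to the relations
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} $\chi'=\chi^{-1}$, \ $\bcup=\bcap^{-1}$ \ and \ $\rcap\circ\rcup=-[2]$,
\item\label{V2} $(\rcap\otimes\rr)(\rr\otimes\rcup)=\rr=(\rr\otimes\rcap)(\rcup\otimes\rr)$, and likewise for $\bb,\bcap,\bcup$,
\item\label{V3} $(\rcap\otimes\bb)(\rr\otimes\chi')=-(\bb\otimes\rcap)(\chi\otimes\rr)$,
\item\label{V4} $(\bcap\otimes\rr)(\bb\otimes\chi)=(\rr\otimes\bcap)(\chi'\otimes\bb)$.
\end{enumerate}
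\end{defi}

\begin{defi}
The $\Bbbk$-linear right $\dV$-module category $\dM$ is generated by an object $\one'$, the \emph{wall}, a \emph{dot} $s\colon\one'\rr\to\one'\rr$, and morphisms $h\colon\one'\bb\to\one'$ and $h'\colon\one'\to\one'\bb$. With the wall omitted from the notation, the relations are
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $s^2=\rr$ \ and \ $\rcap(s\otimes\rr)\rcup=0$,
\item\label{M2} $\bcap(h'\otimes\bb)=h$ \ and \ $(h\otimes\bb)\bcup=h'$,
\item\label{M3} $h'=h^{-1}$,
\item\label{M4} $\chi(s\otimes\bb)\chi'=-(h'\otimes\rr)\,s\,(h\otimes\rr)$.
\end{enumerate}
\end{defi}

In both categories the objects are strings in $\rr$ and $\bb$; we write $\one$ for the empty one. Morphisms are linear combinations of composites of \emph{layers} $X\otimes g\otimes Y$, where $g$ is a generator, and $X$ is empty if $g\in\{s,h,h'\}$. Generators on disjoint groups of strands commute by the interchange law.

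Send $\rr\mapsto V$, $\bb\mapsto\Bbbk_{-1}$ and $\one'\mapsto\Bbbk_1$. After identifying the vector spaces $\Bbbk_{\pm1}$ with $\Bbbk$, send $\bcap,\bcup,h,h'$ to the identity of $\Bbbk$, send $s$ to $\kappa$, and send $\chi,\chi'$ to the map $D\colon x\mapsto x,\ y\mapsto-y$. Finally let
\[
\rcup(1)=xy-q\,yx,\qquad \rcap(xy)=-q^{-1},\qquad \rcap(yx)=1,\qquad \rcap(xx)=\rcap(yy)=0.
\]

\begin{theo}[Presentation, {\cite[Theorems 4.6 and 4.11]{SW}}]\label{thm:main}
These assignments define a $\Bbbk$-linear monoidal equivalence $\Phi\colon\dV\to\cV$ and a $\Bbbk$-linear equivalence $\Phi'\colon\dM\to\cM$. Both are bijective on objects, and $\Phi'(-\otimes-)=\Phi'(-)\otimes\Phi(-)$. In particular, $\Phi'$ is an equivalence of module categories along $\Phi$.
\end{theo}

We prove this at the end of Section~\ref{sec:cups}. Note that the snake relations \ref{V2} make the \emph{bending} map
\begin{equation}\label{eq:bend}
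\Hom(X,Y\rr)\longrightarrow\Hom(X\rr,Y),\qquad f\longmapsto(Y\otimes\rcap)(f\otimes\rr),
\end{equation}
bijective, with inverse $g\mapsto(g\otimes\rr)(X\otimes\rcup)$. The same holds for $\bb$.

\subsection{Removing the blue strands}
A \emph{reduction} is a layer whose generator is $\chi$, $\bcap$ or, in $\dM$, $h$. It is an isomorphism, and it lowers the sum of the positions of the letters $\bb$. An object is \emph{reduced} if no reduction starts at it. The reduced objects are $\rr^n$ and $\bb\rr^n$ in $\dV$, and $\rr^n$ in $\dM$. The next proof is the usual diamond argument \cite{Ne}.

\begin{lemm}[Coherence]\label{lem:coh}
All maximal chains of reductions starting at an object $X$ have the same end $\overline X$ and the same composite $t_X\colon X\to\overline X$.
\end{lemm}

\begin{proof}
By induction on the sum of the positions of the letters $\bb$, it suffices to extend any two different reductions of $X$ to chains with equal composites. If they involve disjoint letters, use the interchange law. Otherwise they overlap in $\rr\bb\bb$, in $\bb\bb\bb$, or in $\bb\bb$ next to the wall. The required identities are
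\[
(\bcap\otimes\rr)(\bb\otimes\chi)(\chi\otimes\bb)=\rr\otimes\bcap,\qquad
\bcap\otimes\bb=\bb\otimes\bcap,\qquad
h(h\otimes\bb)=\bcap.
\]
They are \ref{V4}, \ref{V2} and \ref{M2}, each with an invertible factor moved to the other side.
\end{proof}

\begin{prop}[Red diagrams suffice]\label{prop:red}
In $\dV$ and in $\dM$, every morphism $\rr^m\to\rr^n$ is a linear combination of composites of layers without blue strands.
\end{prop}

\begin{proof}
Let $\chi_l\colon\rr^l\bb\to\bb\rr^l$ be the composite of $l$ crossings. A blue strand passes each red generator at the cost of a sign:
\begin{equation}\label{eq:slide}
\begin{gathered}
(\bb\otimes\rcap)\chi_2=-\rcap\otimes\bb,\qquad
\chi_2(\rcup\otimes\bb)=-\bb\otimes\rcup,\\
(h\otimes\rr)\chi\,(s\otimes\bb)=-s\,(h\otimes\rr)\chi.
\end{gathered}
\end{equation}
The first and third identities restate \ref{V3} and \ref{M4}. For the second, bend both sides by \eqref{eq:bend} and precompose with the isomorphism $\chi$. The right side becomes $-\chi$. By the first identity, so does the left:
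\[
(\bb\rr\otimes\rcap)\chi_3(\rcup\otimes\rr\bb)=-\chi(\rr\otimes\rcap\otimes\bb)(\rcup\otimes\rr\bb)=-\chi.
\]

For $f\colon Z\to Z'$ put $\overline f=t_{Z'}ft_Z^{-1}$. This operation respects composition and fixes morphisms $\rr^m\to\rr^n$. By Lemma~\ref{lem:coh} it turns reductions and their inverses into identities. Apply it to a composite of layers from $\rr^m$ to $\rr^n$. It remains to treat the layers $f=X\otimes g\otimes Y$ with $g\in\{\rcup,\rcap,s\}$. The following moves change $\overline f$ at most by a sign, by the interchange law and by \eqref{eq:slide} respectively.
\begin{enumerate}
\item Apply a reduction to $X$, or apply $\chi$ inside $Y$.
\item If $Y$ begins with $\bb$, move this letter to the end of $X$ when $g\in\{\rcup,\rcap\}$, and delete it when $g=s$.
\end{enumerate}
Each move lowers the sum of the positions of the letters $\bb$ in the string $XgY$, where $g$ counts as one letter. When no move is left, $Y$ is red and $X$ is reduced. In $\dM$ this means that $X$ is red. In $\dV$ it is red too, since the generators and the moves preserve the parity of the number of letters $\bb$. So $\overline f$ is a red layer up to sign.
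\end{proof}

\section{Stacks of cups and their words}\label{sec:cups}

For $i\geq1$ let $\rcup_i$ and $\rcap_i$ be the red layers which create and remove the strands $i$ and $i+1$. We write $s$ for the dot on the first of any number of red strands, and call $\rcup_0=s\,\rcup_1$ the \emph{dotted cup}.

\begin{defi}
A \emph{stack} is an expression $\rcup_{i_m}\cdots\rcup_{i_1}\colon\one\to\rr^{2m}$ with $m\geq0$. In $\dM$ we allow the index $0$, and in $\dV$ we do not. The \emph{word of the stack} is built from the empty word by applying the factors in order: $\rcup_i$ with $i\geq1$ inserts $xy$ in positions $i,i+1$, and $\rcup_0$ inserts $yy$ at the front.
\end{defi}

\begin{lemm}[Spanning]\label{lem:span}
In $\dV$ and in $\dM$, the stacks with target $\rr^n$ span $\Hom(\one,\rr^n)$.
\end{lemm}

\begin{proof}
The span of all stacks contains $\id_{\one}$ and is stable under cups. By Proposition~\ref{prop:red} it suffices to show that it is stable under dots and caps. For dots, use induction on the length of the stack and
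\[
s\,\rcup_0=\rcup_1,\qquad s\,\rcup_1=\rcup_0,\qquad s\,\rcup_i=\rcup_i\,s\quad(i\geq2).
\]
For caps we use a second induction on the length. If $i\geq1$, then $\rcap_j\rcup_i$ is a scalar for $|i-j|\leq1$, and otherwise has the form $\rcup_{i'}\rcap_{j'}$ with $i',j'\geq1$. The case $i=0$ follows, since $\rcap_1\rcup_0=0$ and $\rcap_j\rcup_0=s\,\rcap_j\rcup_1$ for $j\geq2$.
\end{proof}

\begin{lemm}[Words determine stacks]\label{lem:stack}
The following hold.
\begin{enumerate}
\item Stacks with the same word are equal as morphisms, in $\dV$ and in $\dM$.
\item Every ballot word of even length is the word of a stack. If the word is balanced, the stack has no dots.
\end{enumerate}
\end{lemm}

\begin{proof}
i) Let $C$ be a stack with word $w$. The last undotted factor to be applied, if there is one, leaves two consecutive letters $xy$ in $w$. So if $w$ has no such pair, then $C=\rcup_0\cdots\rcup_0$.

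Suppose that $w$ has $xy$ in positions $i,i+1$, and consider the cup which created this $x$. Had a later cup been inserted between its two ends, the letter after this $x$ would have been an $x$ from then on. Hence every later cup lies to its left or to its right. By the interchange law we may apply it last. This gives $C=\rcup_iC'$, where $C'$ is a stack whose word is $w$ with these two letters deleted. By induction on the length, that word determines $C'$.

ii) A ballot word without consecutive letters $xy$ is a power of $y$. If its length is even, it is the word of $\rcup_0\cdots\rcup_0$. Deleting $xy$ from a ballot word leaves a ballot word, so the first claim follows by induction. For the second, note that the excess of letters $y$ over letters $x$ is twice the number of dots.
\end{proof}

\begin{beis}
These are the ballot words of length four in decreasing order, with all their stacks:
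\[
\begin{array}{c|c|c|c|c|c}
yyyy&xyyy&yxyy&yyxy&xxyy&xyxy\\ \hline
\rcup_0\rcup_0&\rcup_1\rcup_0&\rcup_2\rcup_0&\rcup_3\rcup_0=\rcup_0\rcup_1&\rcup_2\rcup_1&\rcup_1\rcup_1=\rcup_3\rcup_1
\end{array}
\]
\end{beis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The functors exist.} The maps $\rcup$ and $\rcap$ preserve weights. They are $\Uq$-linear because $E$ and $F$ kill $xy-q\,yx$, while $\rcap$ kills $F(xx)=E(yy)=xy+q^{-1}yx$. The triple $(E,F,K)$ acts on $V\otimes\Bbbk_{-1}$ as $(E,-F,-K)$ and on $\Bbbk_{-1}\otimes V$ as $(-E,F,-K)$, and $D$ intertwines these actions. The maps $\bcap,\bcup$ are clearly $\Uq$-linear, and $\kappa,h,h'$ commute with $B$. The red circle and snake relations are immediate from the formulas. The other relations are trivial or amount to
\[
D^2=\kappa^2=1,\quad \rcap(1\otimes D)=-\rcap(D\otimes1),\quad \rcap(yy-q\,xx)=0,\quad D\kappa D=-\kappa.
\]
So $\Phi$ and $\Phi'$ exist. By construction they are bijective on objects and compatible with tensor products.

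\emph{Reduction to invariants.} Both functors commute with bending. Hence it suffices to show that they are bijective on the spaces $\Hom(\one,X)$, and by the isomorphism $t_X$ we may take $X$ reduced. For $X=\bb\rr^n$ in $\dV$ this space is zero by the parity of the number of blue letters. The space in $\cV$ is zero as well, since the eigenvalues of $K$ on $\Bbbk_{-1}\otimes V^{\otimes n}$ have the form $-q^l$. This leaves $X=\rr^n$. We identify a map $\Bbbk_1\to V^{\otimes n}$ with its value at $1$. Then the morphisms in $\cM$ are the vectors killed by $B$, and those in $\cV$ are the vectors killed by $E,F$ and fixed by $K$.

\emph{Faithfulness.} For words $u,u'$, where $u$ has length $i-1$, we have
\[
\rcup_i(uu')=u\,xy\,u'-q\,u\,yx\,u',\qquad \rcup_0(u')=yy\,u'-q\,xx\,u'.
\]
In each formula the first word is larger than the second. Moreover, inserting a fixed pair of letters at a fixed position preserves the order of words. By induction,
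\begin{equation}\label{eq:lead}
\text{a stack with word $w$ is sent to $w+(\text{a combination of smaller words})$.}
\end{equation}
Choose one stack for each word that occurs. The chosen stacks span $\Hom(\one,\rr^n)$ by Lemmas~\ref{lem:span} and \ref{lem:stack}\,i). Their images have distinct leading words, so they are linearly independent. Thus $\Phi$ and $\Phi'$ are faithful.

\emph{Fullness.} Let $z\neq0$ be killed by $B$. By Lemmas~\ref{lem:inv} and \ref{lem:stack}\,ii), its leading word is the word of a stack. By \eqref{eq:lead}, subtracting a multiple of the image of this stack leaves zero or a vector in $\ker B$ with a smaller leading word. By induction $z$ lies in the image of $\Phi'$. If $z$ is $\Uq$-invariant, then $Kz=z$, so its leading word is balanced. The stack then has no dots and the difference is again $\Uq$-invariant. The same induction shows that $z$ lies in the image of $\Phi$.
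\end{proof}

\section{Application: a product formula for \texorpdfstring{$\Theta$}{Theta}-networks}\label{sec:theta}

Fix $\varepsilon\in\{1,-1\}$ and consider red diagrams with circle value $-\varepsilon[2]$. Closed diagrams are well-defined scalars by Theorem~\ref{thm:main}; for $\varepsilon=-1$ substitute $-q$ for $q$. Put $U_n=\rcup_n\rcap_n$ and $\{n\}=q^n+q^{-n}$. We will use the identity
\begin{equation}\label{eq:q}
[l+u][l+v]-[u][v]=[l][l+u+v].
\end{equation}

The classical Jones--Wenzl projectors are given by $p_0=\one$, $p_1=\rr$ and
\[
p_{n+1}=p_n+\varepsilon\frac{[n]}{[n+1]}\,p_nU_np_n,
\]
with identity strands added on the right. They are idempotent, symmetric under left-right reflection and absorb smaller projectors, and $p_n-\rr^n$ is a combination of non-empty products of the $U_l$; see \cite{KL}. Their type $B$ analogues \cite{tD}, \cite[\S5]{SW} are given by $g_0^\pm=\one$, $g_1^\pm=\frac12(\rr\pm s)$ and
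\[
g^\pm_{n+1}=g^\pm_n+\varepsilon\frac{\{n-1\}}{\{n\}}\,g^\pm_nU_ng^\pm_n .
\]
The projector of type $D$ is $d_n=g_n^++g_n^-$ for $n\geq1$. We recall Wenzl's induction for these elements.

\begin{lemm}\label{lem:d}
We have $d_n\rcup_l=0$ for $1\leq l<n$. Closing all strands of $d_n$ on the right gives $(-\varepsilon)^n\{n\}$.
\end{lemm}

\begin{proof}
We show for $g_n=g_n^\pm$ and $n\geq1$ that
\[
g_n^2=g_n,\qquad g_n\rcup_l=0\quad(1\leq l<n),\qquad \rcap_ng_n\rcup_n=-\varepsilon\frac{\{n\}}{\{n-1\}}\,g_{n-1}.
\]
For $n=1$ this follows from \ref{M1}. Assume it up to $n$. Then $g_ng_{n-1}=g_n$ and $g_{n+1}g_n=g_{n+1}$. So $g_{n+1}\rcup_l=0$ for $l<n$, and $g_{n+1}\rcup_n=g_n\rcup_n-g_ng_{n-1}\rcup_n=0$. The recursion now gives $g_{n+1}^2=g_{n+1}$, and the third formula follows from $[2]\{n\}-\{n-1\}=\{n+1\}$. Closing all strands of $g_n^\pm$ therefore gives $(-\varepsilon)^n\{n\}/2$.
\end{proof}

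\begin{defi}
Let $a=j+k\geq1$, $b=i+k$ and $c=i+j$ with $i,j,k\geq0$. Let $C_i$ be the undotted crossingless cup diagram on three consecutive blocks of $a$, $b$ and $c$ points which has $k$ arcs between the first two blocks, $i$ between the last two, and $j$ between the first and the last. With $C_i^*$ the corresponding cap diagram, set
\[
\Theta_{a,b,c}=C_i^*\,(d_a\otimes p_b\otimes p_c)\,C_i .
\]
\end{defi}

\begin{theo}[Product formula]\label{thm:theta}
We have
\[
\Theta_{a,b,c}=(-\varepsilon)^{a+i}\,(q^a+q^{-a})\prod_{l=1}^i\frac{[l]\,[a+l+1]}{[j+l]\,[k+l]}.
\]
\end{theo}

\begin{proof}
As in the type $A$ evaluation in \cite{KL}, we fix $j,k$ and remove the $i$ arcs one by one. Let $N_i=(d_a\otimes p_b\otimes p_c)C_i$ and $P_i=\rr^a\otimes p_b\otimes p_c$. Write $\rcup$ and $\rcap$ for the cup and cap at the boundary between the last two blocks. By absorption, $N_i=P_i\rcup N_{i-1}$.

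A cap on the last $a$ strands of $(d_a\otimes\rr^a)C_0$ straightens to a cup under $d_a$, so it gives zero by Lemma~\ref{lem:d}. Hence $N_0=(d_a\otimes\rr^a)C_0$, and $\rcap N_0=0$ if $j,k\geq1$. The case $i=0$ is now Lemma~\ref{lem:d}. As $C_i^*=C_{i-1}^*\rcap$, it remains to prove for $i\geq1$ that
\[
\rcap N_i=\mu_iN_{i-1},\qquad\text{where }\ \mu_i=-\varepsilon\frac{[i][a+i+1]}{[b][c]}.
\]
Expand $p_b$ along its last strand and $p_c$ along its first. With $\beta=[b-1]/[b]$ and $\gamma=[c-1]/[c]$, the four terms give
\[
\rcap P_i\rcup=\varepsilon(\beta+\gamma-[2])P_{i-1}+\beta\gamma\,P_{i-1}\rcup\rcap P_{i-1},
\]
where the last term is absent if $b=1$ or $c=1$. Apply this to $N_{i-1}$ and put $\mu_0=0$. By induction, $\rcap N_i$ is $N_{i-1}$ times
\[
\varepsilon(\beta+\gamma-[2])+\beta\gamma\mu_{i-1}=-\varepsilon\,\frac{[a+2i]+[i-1][a+i]}{[b][c]}=\mu_i .
\]
Both equalities use \eqref{eq:q} with $l=1$.
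\end{proof}

\begin{koro}[Recursion]
We have $\Theta_{a,0,a}=\Theta_{a,1,a-1}=(-\varepsilon)^a\{a\}$ for $a\geq1$, and $\Theta_{a-1,1,a}=(-\varepsilon)^a\frac{[a+1]}{[a]}\{a-1\}$ for $a\geq2$. For $i\geq1$ and $b\geq2$,
\[
\Theta_{a,b,c}=-\varepsilon\frac{[c+1]}{[c]}\,\Theta_{a,b-1,c-1}+\varepsilon\frac{[k]^2}{[b][b-1]}\,\Theta_{a,b-2,c},
\]
where the last term is omitted if $k=0$.
\end{koro}

\begin{proof}
The initial values are instances of Theorem~\ref{thm:theta} with $i\leq1$. By the same theorem, the right side of the recursion divided by the left is
\[
\frac{[i+k][i+j+1]-[k][j+1]}{[i][i+j+k+1]},
\]
which is $1$ by \eqref{eq:q}.
\end{proof}

\begin{rema}
The arXiv version of \cite[Theorem~6.5]{SW} has $[a]/[a-1]$ and $[c]/[c-1]$ in place of $[a+1]/[a]$ and $[c+1]/[c]$. The shift is necessary: since $d_1$ is the identity, $\Theta_{1,1,2}$ is the closure of $p_2$, which is $[3]$ and not $[2]^2$. The condition $i\geq1$ is needed for the networks on the right to be defined.
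\end{rema}

\end{document}
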